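\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{label={\rm(\roman*)},itemsep=2pt}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ot}{\widetilde O}
\newcommand{\F}{\mathbb F}
\newcommand{\xe}{\mathrel{{\oplus}{=}}}
\newcommand{\T}{^{\mathsf T}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\diag}{diag}

\title{Sorting with a full memory:\\ $O(n\log n)$ time and a tight time-space tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a machine with $O(\log n)$ bits of clean memory can sort $n$ integers of $O(\log n)$ bits in $O(n\log n)$ word operations, if it may borrow a full (``catalytic'') memory whose contents it must restore. The previous bound, due to Morrison Orozco, Sheffield and Williams, was $n^{1+O(1/\log\log n)}$. Our algorithm is a radix sort whose pointers start at arbitrary values.

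For keys of any length $b$, we obtain time $\Ot(nb)$ while borrowing nothing but the array that receives the output. When the output is instead written to a separate tape in two passes, we determine the whole tradeoff for short keys: with $C$ borrowed bits, where $\log n\le C\le n$, the best possible time is $\widetilde\Theta(n^2/C)$. Thus, for sorting short keys, full memory is as good as empty memory up to polylogarithmic factors. All the algorithms are deterministic.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Catalytic computing.}
A catalytic algorithm, in the sense of Buhrman, Cleve, Kouck\'y, Loff and Speelman~\cite{BCKLS}, has a small \emph{clean} memory and a large \emph{dirty} one. The dirty memory starts with arbitrary contents. It may be overwritten, but it has to be returned intact.

Morrison Orozco, Sheffield and Williams~\cite{MSW} recently proved that such memory saves time, and their first example is sorting. With $O(\log(nb))$ clean bits, they sort $n$ keys of $b$ bits in time $bn^{1+o(1)}$ \cite[Corollary 1.3]{MSW}. An ordinary algorithm with space $S$ needs time $\Omega(n^2/S)$, already for $b=\log n$ \cite{BorodinCook,Beame}.

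\paragraph{The price of dirty memory.}
The algorithm of \cite{MSW} compiles a sorting network into a circuit of depth $\Theta(\log n/\log\log n)$. Each layer of the circuit doubles the cost of evaluating it, so the factor hidden in $n^{o(1)}$ is $2^{\Theta(\log n/\log\log n)}$. This leaves two questions. Is a super-polylogarithmic overhead necessary? And how much dirty memory does a given speedup require? We answer the first in the negative, and we settle the second for short keys, up to polylogarithmic factors.

\subsection{Our Results}

\paragraph{Faster sorting.}
As in \cite{MSW}, the input is read-only, and by default an algorithm delivers its output by XORing it into dirty memory. Time is measured on a word RAM with logarithmic word length. All bounds hold for every input and every initial content of the dirty memory.

\begin{theorem}\label{thm:fast}
Fix a constant $c$. A deterministic catalytic algorithm sorts $n$ keys of $b\le c\log n$ bits in time $O(nb)\le O(n\log n)$, using $O(\log n)$ clean bits and $\poly(n)$ dirty bits.
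\end{theorem}

The proof takes about a page and uses no circuits or sorting networks. With more work, and a polylogarithmic loss in time, we can handle every key length and dispense with auxiliary dirty memory.

\begin{theorem}\label{thm:general}
A deterministic catalytic algorithm sorts $n$ keys of $b$ bits, for all $n$ and $b$, in time $nb\cdot\polylog(nb)$ with $O(\log(nb))$ clean bits. Its only dirty memory is the $nb$ bits into which the output is XORed.
\end{theorem}

Here the time is optimal up to polylogarithmic factors, and the dirty space is the least that the output model allows. The same tools reduce the overhead in the $k$SUM and frequency moment algorithms of \cite{MSW} from $n^{o(1)}$ to polylogarithmic (Corollary~\ref{cor:ksum}).

\paragraph{A tight tradeoff.}
To compare catalytic and ordinary algorithms fairly, \cite{MSW} introduce the \emph{2-output-pass} model, in which the output is XORed onto a separate, unreadable tape in two sweeps. The time bounds above carry over to this model. In it, the dirty memory can also be smaller than the output.

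\begin{theorem}\label{thm:tradeoff}
For all $n,b,C\ge1$, a deterministic 2-output-pass algorithm sorts $n$ keys of $b$ bits with $O(\log(nb))$ clean bits and $C$ dirty bits in time
\[
\left(nb+\frac{(nb)^2}{C}\right)\cdot\polylog(nb).
\]
If $\log n\le b\le\polylog n$ and $\log n\le C\le n$, then the optimal time with these resources is $\widetilde\Theta(n^2/C)$.
\end{theorem}

The lower bound here is Beame's~\cite{Beame}, and it holds even if all $C$ bits are clean. What is new is that dirty bits attain it.

\paragraph{What remains open.}
Ordinary radix sort handles the keys of Theorem~\ref{thm:fast} in $O(n)$ time. We do not know whether a catalytic algorithm can match this. We also do not claim that Theorem~\ref{thm:tradeoff} is tight for longer keys. Finally, our algorithms need to read the keys. If the keys can only be XORed into dirty memory by another subroutine, then the circuit of \cite{MSW} still applies, but our method does not.

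\subsection{Related Work}

With clean memory, Pagter and Rauhe~\cite{PR} sort in time $O(n^2/S)$ for $\log n\le S\le n/\log n$. Chan, Munro and Raman~\cite{CMR18} sort integers quickly in small space in the \emph{restore} model, which allows the input itself to be rearranged temporarily.

Arbitrarily initialized counters were used by Cook and Pyne~\cite{CP} to simulate random walks, and by Becker et al.~\cite{Becker} and Kaplan, Kaplan and Kaplan~\cite{Kaplan} to compute frequency moments. We use such counters to pair up the elements of two lists.

Several of our supporting tools are borrowed. The rules for composing subroutines are variants of those in \cite{BenOrCleve,BCKLS,MSW}. We find hash functions by the compress-or-random method \cite{Pyne,CLMP}, combined with a bit-by-bit greedy search in the style of Hagerup, Miltersen and Pagh~\cite{HMP}. We also use tree hashing~\cite{WC}, packing on the butterfly network~\cite{Leighton}, and a read-only selection algorithm of Chan, Munro and Raman~\cite{CMR13}. We prove the versions that we need.

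\subsection{Proof Intuition}

\paragraph{Rounds that do not depend on each other.}
In a typical sorting algorithm, each round inspects the arrangement left by the previous round. A catalytic simulation has to compute and uncompute that arrangement, and so the cost doubles with every round. We instead factor the sorting permutation into $b$ permutations, each defined directly from the input in its \emph{original} order. Their costs then add.

Each factor lists the keys having a given prefix in two different orders, and sends the $e$th element of one list to the $e$th element of the other. To carry this out we never need to know $e$. We run a dirty counter along the first list, rewind it, and run it along the second. Partners see the same counter value, and they use it as an address at which to hand over their data.

\paragraph{Using less dirty memory.}
Only $O(n)$ addresses are touched in a round, so we hash them into small tables. It suffices to have polylogarithmically many hash functions such that every address is collision-free under one of them. We read candidate functions from dirty memory. If they fail, the failure lets us compress them, and the space gained is enough to construct good functions deterministically.

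\paragraph{Long keys.}
For large $b$ we cannot afford $b$ rounds, since each round scans the whole input. We therefore apply the factorization to the \emph{ranks} of the keys, which have $\log n$ bits. The ranks cannot be read directly. However, each group of consecutive ranks is identified by the longest common prefix of its keys, and hashes of prefixes can be read. Sorting these hashes, which are short, brings each group together.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Let $[n]=\{0,\dots,n-1\}$. Logarithms are to base $2$. The keys $x_0,\dots,x_{n-1}$ are $b$-bit strings, most significant bit first, and $x|_\ell$ is the prefix of $x$ of length $\ell$. We put $N=nb$. Both $\Ot(\cdot)$ and ``polylog'' refer to powers of $\log N$.

The \emph{stable sorting permutation} sends $i$ to the position of $x_i$ in sorted order, with ties broken by index. We identify a permutation $\rho$ with the matrix having ones at the positions $(\rho(i),i)$. Thus $\rho y$ is the array $y$ with entry $i$ moved to position $\rho(i)$. An \emph{aligned block} of length $g$ is an interval $[jg,(j+1)g)$. We write $Y\xe y$ for $Y\gets Y\oplus y$.

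\paragraph{Machine and output models.}
Our RAM has $\Theta(\log N)$-bit words, $O(1)$ of which are clean. It can add, subtract, compare, shift, and perform Boolean operations. Passing to the random-access Turing machines of \cite{MSW} changes running times by polylog factors.

In the \emph{dirty-XOR} model, the net effect of the algorithm must be to XOR the output into a designated dirty array. In the \emph{2-output-pass} model, all dirty memory must be restored. The algorithm makes two left-to-right passes over an initially zero output tape, into which it can XOR but which it cannot read. We use two simulations from \cite[Lemmas 5.1 and 5.2]{MSW}, each of which costs a constant factor in time and clean space. A dirty-XOR algorithm yields a 2-output-pass algorithm with the same dirty space. A 2-output-pass algorithm \emph{without} dirty memory yields one with a single output pass.

\paragraph{Routines.}
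The rest of this section is needed only from Section~\ref{sec:small} on. A \emph{routine} is a deterministic procedure that takes $\Ot(N)$ steps, uses $O(\log N)$ clean bits, and reads the keys only in polylog many left-to-right scans. It may be given argument arrays and read-only parameters in dirty memory. It also has a separate \emph{scratch region} of $\Ot(N)$ dirty bits, which it must restore. Scratch regions are allocated once, and every call to a routine finds the same contents there.

\begin{definition}\leavevmode
\begin{enumerate}
\item A \emph{stream} is a list of $\Ot(N)$ items of $O(\log N)$ bits each, which some routine presents in clean memory one at a time. One run of this routine is a \emph{pass}. A pass is always completed. While it runs, the caller spends polylog time per item and calls no other routine.
\item An array $y$ of $\Ot(N)$ bits is \emph{available} if some routine performs $Y\xe y$ on its argument $Y$.
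\item A matrix $A$ over $\F_2$ with $\Ot(N)$ rows and columns is \emph{available} if there are routines performing $Y\xe AX$ and $X\xe A\T Y$ on disjoint arguments $X,Y$.
\end{enumerate}
\end{definition}

These objects may depend on the contents of the scratch region, but they are the same in every call. A procedure that makes polylog many calls to routines, and otherwise obeys the bounds above, is again a routine. We nest this principle only a constant number of times. A family of polylog many objects is always given by a single routine that takes an index.

The next two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}[Arrays]\label{lem:arrays}\leavevmode
\begin{enumerate}
\item Every stream is available, and so is a concatenation of polylog many available arrays. If $y$ is available and $\phi$ is computable in polylog time and $O(\log N)$ space, then any array $(y_{\phi(i)})_i$ of $\Ot(N)$ bits is available.
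\item If $y$ is available with entries of polylog length, and $f$ is in logspace-uniform $\mathsf{NC}^1$, then $(f(y_i))_i$ is available. This covers entrywise addition, multiplication, comparison and selection.
\item Let $y$ be an available array of nonnegative $O(\log N)$-bit integers. Its prefix sums are available. If $(v_i)$ is a stream of nonnegative integers of size $\Ot(N)$, then the \emph{bucket sums} $\big(\sum_{j:v_j=v_i}y_j\big)_i$ are available.
\item For $y$ as in (iii), a routine can compute in clean memory the sum of the entries, and the position of the first nonzero entry if there is one.
\end{enumerate}
\end{lemma}

\begin{lemma}[Matrices]\label{lem:matrices}\leavevmode
\begin{enumerate}
\item A matrix is available if the positions of its ones form a stream. If the bit array $y$ is available, then so is $\diag(y)$.
\item Transposes, sums of polylog many, and products of constantly many available matrices are available. If $A$ and $y$ are available, then so is $Ay$.
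\item A product of polylog many available \emph{permutation} matrices is available.
\end{enumerate}
\end{lemma}

\paragraph{Fields and linear forms.}
We use the field $\F_{2^k}$ only when $k$ is twice a power of $3$. Then $X^k+X^{k/2}+1$ is irreducible over $\F_2$ \cite{vanLint}, so arithmetic, including division, takes $\poly(k)$ time and $O(k)$ space.

\begin{lemma}[Alon, Goldreich, H\aa stad and Peralta \cite{AGHP}]\label{lem:bias}
There is a list $\Lambda_k$ of $\poly(k)$ linear forms on $\F_2^k$, enumerable in $\poly(k)$ time and $O(k)$ space, such that at most a fraction $\frac12(1+\frac1k)$ of them vanish on any given nonzero vector.
\end{lemma}
\begin{proof}
Take a binary field of size $q$ with $k^2\le q\le\poly(k)$, and the forms $\delta\mapsto\langle\gamma,\sum_{j<k}\delta_j\beta^j\rangle$ for $\beta,\gamma\in\F_q$. If $\delta\neq0$, the sum is zero for at most a fraction $1/k$ of the $\beta$. For every other $\beta$, exactly half of the $\gamma$ give zero.
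\end{proof}

\section{Sorting Short Keys in \texorpdfstring{$O(n\log n)$}{O(n log n)} Time}\label{sec:fast}

\subsection{Factoring the Sorting Permutation}

For $0\le\ell\le b$, let $\pi_\ell$ be the stable sorting permutation of the prefixes $x_0|_\ell,\dots,x_{n-1}|_\ell$. So $\pi_0$ is the identity, and $\pi_b$ sorts the keys.

For $\ell<b$, partition $[n]$ into \emph{groups} according to the value of $x_i|_\ell$. Call bit $\ell+1$ of $x_i$ the \emph{next bit} of $i$. List each group in two ways:
\begin{itemize}
\item $p_0,p_1,\dots$ lists the group in increasing order;
\item $q_0,q_1,\dots$ lists the members with next bit $0$ in increasing order, and then the members with next bit $1$ in increasing order.
\end{itemize}
Let $\rho_\ell$ be the permutation of $[n]$ that satisfies $\rho_\ell(q_e)=p_e$ in every group.

\begin{lemma}\label{lem:factor}
For $0\le\ell\le b$ we have $\pi_\ell=\rho_0\rho_1\cdots\rho_{\ell-1}$.
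\end{lemma}
\begin{proof}
Consider the group of a prefix $u$ of length $\ell<b$. If exactly $a$ keys have a length-$\ell$ prefix smaller than $u$, then $\pi_{\ell+1}(q_e)=a+e=\pi_\ell(p_e)$. Hence $\pi_{\ell+1}=\pi_\ell\rho_\ell$.
\end{proof}

\subsection{Radix Sort with Dirty Pointers}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Let $n'$ be the least power of two with $n'\ge n$. Let $D[0],\dots,D[n-1]$ be the $b$-bit cells of the output array. For each $u\in[2^b]$, allocate in dirty memory a counter $P[u]$ modulo $n'$ and a buffer $B[u][0],\dots,B[u][n'-1]$ of $b$-bit cells. This takes $O(n^{c+1}\log n)$ bits, and nothing is initialized.

Fix $\ell<b$, and read $u_i=x_i|_\ell$ as an integer. To \emph{visit} $i$, swap $D[i]$ with $B[u_i][P[u_i]]$ and then increment $P[u_i]$. To \emph{rewind}, decrement $P[u_i]$ once for each $i\in[n]$. \emph{Round $\ell$} is the following:
\begin{enumerate}
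\item Visit the indices with next bit $0$ in increasing order, and then those with next bit $1$ in increasing order.
\item Rewind.
\item Visit all indices in increasing order.
\item Rewind.
\end{enumerate}

Consider the group of a prefix $u$, and let $\tau$ be the initial value of $P[u]$. No other group touches its counter, its buffer, or its cells of $D$. Step (i) swaps $D[q_e]$ with $B[u][\tau+e]$, where addresses are taken modulo $n'$. These buffer cells are distinct, because the group has at most $n'$ members. Step (ii) resets the counter to $\tau$. Step (iii) then swaps $B[u][\tau+e]$ with $D[p_e]$. So the original content of $D[q_e]$ ends up in $D[p_e]$.

Thus round $\ell$ restores the counters and permutes the cells of $D$ and $B$. This permutation depends only on the input and the counters, and it sends $D[i]$ to $D[\rho_\ell(i)]$. Let $R$ consist of the rounds $b-1,\dots,1,0$, in this order. By Lemma~\ref{lem:factor}, $R$ sends $D[i]$ to $D[\pi_b(i)]$. We can execute $R^{-1}$ by running all loops backwards and inverting each instruction.

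The algorithm is
\[
\text{run }R^{-1};\qquad D[i]\xe x_i\ \text{ for all }i;\qquad\text{run }R.
\]
Every value returns to the cell where it started. The value that started in $D[\pi_b(i)]$ is in $D[i]$ during the middle step, so it is XORed with $x_i$. No other value changes. The net effect is therefore to XOR the sorted list into $D$.

There are $2b$ rounds, each of $O(n)$ word operations, and the clean memory holds $O(1)$ words.
\end{proof}

\section{Sorting Short Keys in Near-Linear Dirty Space}\label{sec:small}

We now replace the large, sparsely used tables of Section~\ref{sec:fast} by hash tables.

\subsection{Deterministic Hashing in Dirty Memory}

Let $a_0,\dots,a_{K-1}$ be a stream with $K\ge2$, and put $s=\lceil\log K\rceil+3$. Pad the items to $k\ge s$ bits, where $k=O(\log N)$ is twice a power of $3$. A map $h\colon\{0,1\}^k\to\{0,1\}^s$ \emph{isolates} position $i$ if $h(a_j)=h(a_i)$ implies $a_j=a_i$. A family of maps is \emph{isolating} if every position is isolated by one of them. All our maps can be evaluated from their descriptions in polylog time and $O(\log N)$ clean space.

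For such an $h$, the indicator array of the isolated positions is available. Indeed, $(h(a_i))_i$ is a stream of integers below $16K$. Read the items as integers, and let $\sigma^{(0)}_i,\sigma^{(1)}_i,\sigma^{(2)}_i$ be the bucket sums of $1$, $a_j$ and $a_j^2$ with respect to this stream. By the equality case of Cauchy--Schwarz, $i$ is isolated exactly when $\sigma^{(0)}_i\sigma^{(2)}_i=(\sigma^{(1)}_i)^2$. So Lemma~\ref{lem:arrays} applies.

\begin{lemma}\label{lem:install}
For every stream, a dirty block of polylog size can be rewritten so that it describes an isolating family of polylog many maps, and can later be restored. Both operations obey the resource bounds of a routine. Between them, $O(\log N)$ clean bits are retained.
\end{lemma}
\begin{proof}
View the block as $k^3$ elements $\alpha_t\in\F_{2^k}$, and let $h_t(a)$ be the first $s$ bits of $\alpha_ta$. Using the indicator arrays above and Lemma~\ref{lem:arrays}, search for a position $i$ that no $h_t$ isolates. If there is none, the block already describes an isolating family, and we record this in a clean bit. Otherwise we keep $i$ in clean memory and proceed as follows.

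\emph{Compression.} For each $t$, use the stream to find a position $j_t$ with $a_{j_t}\ne a_i$ and $h_t(a_{j_t})=h_t(a_i)$. Replace $\alpha_t$ by $\alpha_t(a_i+a_{j_t})$. The first $s$ bits of this product are zero. Write $j_t$ into the first $\lceil\log K\rceil$ of them. Bit $s$ of every element is still zero, so we have $k^3$ free bits at known addresses.

To restore the block, first clear the free bits. Then, for each $t$, read and erase $j_t$, fetch $a_i$ and $a_{j_t}$ from the stream, and divide by $a_i+a_{j_t}$.

\emph{Construction.} We build a new family of linear maps in the free bits, one map at a time. Let $U$ be the set of positions isolated by none of the new maps completed so far. Its indicator is available. For a partly built map $g$, with at most $s$ output bits, put
\[
\Phi(g)=\#\{(i',j)\in U\times[K]: a_{i'}\ne a_j,\ g(a_{i'})=g(a_j)\}.
\]
The sum over $i'\in U$ of the size of the $g$-bucket of $i'$ equals $\Phi(g)$ plus a number independent of $g$. By Lemma~\ref{lem:arrays} we can compute this sum, so we can compare values of $\Phi$.

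Start with no output bits, so that $\Phi\le|U|K$. Append $s$ forms from $\Lambda_k$, each time choosing one that minimizes $\Phi$. By Lemma~\ref{lem:bias} and averaging, the finished map satisfies
\[
\Phi(g)\le|U|K\cdot2^{-s}(1+1/k)^s\le\tfrac38|U|.
\]
Each position of $U$ that $g$ does not isolate contributes at least one pair to $\Phi(g)$. So every new map at least halves $|U|$, and $s$ maps suffice. Their matrices occupy $s^2k\le k^3$ bits.

Altogether we made polylog many calls to routines. These calls are not nested in one another, because the maps chosen so far are stored explicitly.
\end{proof}

\begin{lemma}\label{lem:equal}
For every stream $(a_i)$, the \emph{equality matrix} $E$, with $E[i,j]=1$ exactly when $a_i=a_j$, is available. So is the array of \emph{multiplicities} $\big(\#\{j:a_j=a_i\}\big)_i$.
\end{lemma}
\begin{proof}
Install an isolating family $(h_t)$ at the start of the routine, and restore the block at the end. Let $\Delta_t$ be the diagonal matrix marking the positions whose first isolating map is $h_t$. It is available. Let $B_t$ be the $2^s\times K$ matrix with ones at the positions $(h_t(a_i),i)$, which form a stream. If $h_t$ isolates $i$, then row $i$ of $B_t\T B_t$ is row $i$ of $E$. Hence
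\[
E=\sum_t\Delta_tB_t\T B_t,
\]
which is available by Lemma~\ref{lem:matrices}. The multiplicity at $i$ is the size of the bucket of $i$ under its first isolating map, so the multiplicities are available by Lemma~\ref{lem:arrays}.
\end{proof}

\subsection{Sorting a Stream}

\begin{lemma}\label{lem:short}
The stable sorting permutation of any stream is available.
\end{lemma}
\begin{proof}
The items have $O(\log N)$ bits. By Lemmas~\ref{lem:factor} and~\ref{lem:matrices}(iii), it is enough to show that each factor $\rho_\ell$ is available. Let $K$ be the length of the stream, and let $u_i$ be the length-$\ell$ prefix of item $i$. Install an isolating family $(h_t)$ for the stream $(u_i)$, and define $\Delta_t$ as in the previous proof.

Define $\rho^{(t)}$ in the same way as $\rho_\ell$, but with the groups replaced by the buckets $\{i:h_t(u_i)=v\}$. If $h_t$ isolates $i$, then the bucket of $i$ is its group, so $\rho^{(t)}(i)=\rho_\ell(i)$. Therefore
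\[
\rho_\ell=\sum_t\rho^{(t)}\Delta_t,
\]
and it remains to show that $\rho^{(t)}$ is available.

Allocate a dirty counter $P[v]$ modulo $2^s$ for each $v\in\{0,1\}^s$. Run steps (i)--(iv) of a round from Section~\ref{sec:fast}, with $v=h_t(u_i)$ in place of $u_i$. Instead of swapping data, a visit to $i$ now emits the \emph{ticket} $(v,P[v])$ before incrementing $P[v]$. This restores the counters, so it defines a stream of $2K$ tickets. In a bucket whose counter starts at $\tau$, the ticket $(v,\tau+e)$ is emitted exactly twice: for $q_e$ in the first half of the stream, and for $p_e$ in the second half.

Let $E$ be the equality matrix of the ticket stream. Let $A$ be the $2K\times K$ matrix with a one at $(z,i)$ if ticket number $z$ is in the first half and was emitted for $i$. Define $A'$ likewise for the second half. Then $\rho^{(t)}=(A')\T EA$. The ones of $A$ and of $A'$ form streams, and $E$ is available by Lemma~\ref{lem:equal}.
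\end{proof}

\section{Sorting Keys of Any Length}\label{sec:long}

\subsection{Short Names for Prefixes}

By appending zeros to the keys, we may assume that $b=2^d\ge2$.

\begin{lemma}\label{lem:names}
There is a stream $(f_{i,\ell})$, indexed lexicographically by $i\in[n]$ and $0\le\ell\le b$, such that $f_{i,\ell}=f_{j,\ell'}$ exactly when $\ell=\ell'$ and $x_i|_\ell=x_j|_\ell$.
\end{lemma}
\begin{proof}
Let $K=n(b+1)$ and $\F=\F_{2^k}$, where $5\lceil\log K\rceil\le k=O(\log N)$. Any $\F_2$-linear maps $H_1,\dots,H_d\colon\F^2\to\F$ define linear maps $F_t\colon\{0,1\}^{2^t}\to\F$. The map $F_0$ is the inclusion of $\{0,1\}$ in $\F$, and
\[
F_t(ww')=H_t\big(F_{t-1}(w),F_{t-1}(w')\big)\qquad\text{for }|w|=|w'|=2^{t-1}.
\]
The value of $F_t$ on a unit vector is obtained by applying $H_1,\dots,H_t$ in turn, each with one argument zero. This takes polylog time and $O(\log N)$ space.

Pad $x_i|_\ell$ with zeros to length $b$ and cut it into blocks of length $2^t$. Let $w_t(i,\ell)$ be the block containing the $\ell$th bit, or the zero block if $\ell=0$. Let $W_t$ be the set of all strings $w_t(i,\ell)$. Every block of a padded prefix lies in $W_t$: later blocks are zero, and an earlier block equals $w_t(i,\ell')$, where $\ell'$ is the position of its last bit. Hence both halves of a string in $W_t$ lie in $W_{t-1}$.

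For $t\ge1$, let $a_t(i,\ell)\in\F^2$ consist of the $F_{t-1}$-values of the two halves of $w_t(i,\ell)$. Given $H_1,\dots,H_{t-1}$, the list $a_t$ is a stream. Indeed, by linearity we can scan the keys with two running sums, resetting them at the start of each block.

Call $H_t$ \emph{good} if it is injective on the set of values of $a_t$. If all the $H_t$ are good, then by induction $F_t$ is injective on $W_t$. Since $w_d(i,\ell)$ is the whole padded prefix, we can then take
\[
f_{i,\ell}=\big(\ell,\ H_d(a_d(i,\ell))\big).
\]
The map $H_t$ is good exactly when the streams $a_t$ and $H_t(a_t)$ have the same multiplicities. By Lemmas~\ref{lem:equal} and~\ref{lem:arrays}, we can test this. If the test fails, we obtain a position $z$ where the multiplicities differ. Further passes then find a position $z'$ with $a_t(z)\ne a_t(z')$ and $H_t(a_t(z))=H_t(a_t(z'))$.

It remains to find good maps. View a dirty block as $2k^2d$ tuples $(\alpha_1,\dots,\alpha_d)\in\F^d$. Each tuple proposes the maps $H_t(y,y')=y+\alpha_ty'$. If some tuple proposes only good maps, use the first such tuple.

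Otherwise, compress each tuple as follows. Find a level $t$ whose map is not good, with witnesses $z,z'$, and write $a_t(z)+a_t(z')=(\delta,\delta')$. This pair is nonzero and satisfies $\delta=\alpha_t\delta'$. So $\delta'\ne0$ and $\alpha_t=\delta/\delta'$. Thus a pass recovers $\alpha_t$ from $t,z,z'$ and $\alpha_1,\dots,\alpha_{t-1}$. Copy $\alpha_d$ into slot $t$, and overwrite slot $d$ with $(t,z,z')$ followed by zeros. This is reversible, and it frees the last bit of the tuple.

The $2k^2d$ free bits can hold $d$ binary matrices of size $k\times2k$. Build $H_1,\dots,H_d$ there, in this order. Choose the $k$ rows of $H_t$ one at a time from $\Lambda_{2k}$, each time minimizing the sum of the multiplicities in the image of $a_t$ under the rows chosen so far. Up to a constant term, this sum counts the pairs of positions that have different values but the same image. By Lemma~\ref{lem:bias}, each row multiplies the number of such pairs by at most $3/4$. As $K^2(3/4)^k<1$, the resulting map is good.

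The routine for $(f_{i,\ell})$ finds good maps in this way, emits the names, and restores the block.
\end{proof}

\subsection{Compaction}

For $S\subseteq[K]$, let $M_S$ be the $|S|\times K$ matrix that extracts the entries indexed by $S$, preserving their order. Call a bit array $y$ \emph{$g$-balanced} if it splits into aligned blocks of length $g$ that each contain $g/2$ ones. For such $y$, let $\Theta_g(y)$ be the permutation that stably sorts each of these blocks.

\begin{lemma}\label{lem:compact}
If the indicator of $S$ is available, then so is $M_S$. If $y$ is available and $g$-balanced, then $\Theta_g(y)$ is available.
\end{lemma}
\begin{proof}
We may assume that $K$ is a power of two. The numbers $\kappa(i)=|S\cap[i]|$ are prefix sums, so they are available. We route the elements of $S$ in $\log K$ stages. After $t$ stages, element $i$ will be at position
\[
2^t\lfloor i/2^t\rfloor+(\kappa(i)\bmod2^t).
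\]
This is $i$ at the start and $\kappa(i)$ at the end.

To go from $t$ to $t+1$, consider an aligned block $[a,a+2^{t+1})$ and the pair of positions $a+o$ and $a+2^t+o$, where $o\in[2^t]$. Put $q=\kappa(a+2^t)$, and let $e$ be the unique integer in $[q-2^t,q)$ that is congruent to $o$ modulo $2^t$. An element $i\in S$ at the first position comes from the left half of the block, so $\kappa(i)=e$. An element at the second position comes from the right half, so $\kappa(i)=e+2^t$. Hence it is correct to swap the two positions exactly when $e\not\equiv o\pmod{2^{t+1}}$.

The indicator $\sigma$ of the positions to be swapped is available by Lemma~\ref{lem:arrays}. The stage is the permutation $\diag(1-\sigma)+J\diag(\sigma)$, where $J$ flips the bit of value $2^t$ in the index. By Lemma~\ref{lem:matrices}, each stage is available, and so is the product of all stages. The first $|S|$ rows of this product form $M_S$.

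For the second claim, let $S_\beta=\{i:y_i=\beta\}$ for $\beta\in\{0,1\}$. Let $Q_\beta$ be the matrix that sends position $jg/2+o$ to position $jg+\beta g/2+o$, for $o\in[g/2]$. Then $\Theta_g(y)=Q_0M_{S_0}+Q_1M_{S_1}$.
\end{proof}

\subsection{Sorting by Rank}

\begin{proposition}\label{prop:sort}
For all $n$ and $b$, the sorted list of keys is available.
\end{proposition}
\begin{proof}
Prepend $0$ to every key. Add dummy keys starting with $1$ until the number of keys is a power of two, and at least two. Append to each key its index, and then zeros until its length is a power of two. The total length is still $\Ot(N)$, and Lemma~\ref{lem:arrays}(i) lets us delete the additions from the sorted list. So we may assume that the keys are distinct, that $n=2^\mu\ge2$, and that Lemma~\ref{lem:names} applies.

\emph{Step 1: ranks.} Let $c_{i,\ell}$ be the number of keys with prefix $x_i|_\ell$. These numbers are the multiplicities of the stream $(f_{i,\ell})$, so they are available. Write $x_{i,e}$ for the $e$th bit of $x_i$. The number of keys whose length-$\ell$ prefix is smaller than $x_i|_\ell$ is
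\[
a_{i,\ell}=\sum_{e=1}^{\ell}x_{i,e}\,(c_{i,e-1}-c_{i,e}).
\]
This is a difference of two prefix sums of an available array, so $(a_{i,\ell})$ is available. The rank of $x_i$ is $r_i=a_{i,b}$. The keys with prefix $x_i|_\ell$ are exactly those whose ranks lie in the interval $I_{i,\ell}=[a_{i,\ell},\,a_{i,\ell}+c_{i,\ell})$.

From now on, $\pi_t$ and $\rho_t$ denote the permutations of Section~\ref{sec:fast} for the list of $\mu$-bit numbers $r_0,\dots,r_{n-1}$. Thus $\pi_\mu$ sorts the keys.

\emph{Step 2: each $\rho_t$ is available.} Fix $t<\mu$ and put $g=2^{\mu-t}\ge2$. The group of $i$ consists of the indices whose ranks lie in $J_i$, the aligned block of length $g$ containing $r_i$. Let $y_t$ be the available array whose $i$th entry is bit $t+1$ of $r_i$.

For a group $G$, let $u_G$ be the longest common prefix of its keys. Different groups have different strings $u_G$. To see this, note that $G$ has a key extending $u_G0$ and a key extending $u_G1$. Its keys are consecutive in sorted order, so they include the largest of all keys extending $u_G0$. Hence $u_G$ determines $G$.

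Let $S$ be the set of pairs $(i,|u_G|)$, where $i\in[n]$ and $G$ is the group of $i$. A pair $(i,\ell)$ is in $S$ exactly when
\[
\ell<b,\qquad J_i\subseteq I_{i,\ell},\qquad J_i\not\subseteq I_{i,\ell+1}.
\]
So the indicator of $S$ is available. Let $\Sigma$ be the stable sorting permutation of the stream $(f_{i,\ell})$. It is available by Lemma~\ref{lem:short}, and hence so is the indicator of $\Sigma(S)$. By Lemma~\ref{lem:compact}, the $n\times n$ permutation
\[
\Gamma=M_{\Sigma(S)}\,\Sigma\,M_S\T
\]
is available.

The set $S$ contains one pair for each $i$, so $M_S\T$ sends $i$ to that pair. Therefore $\Gamma$ stably sorts the indices by the names of their strings $u_G$. Two indices have the same name exactly when they are in the same group, and all groups have size $g$. So $\Gamma$ maps each group, in increasing order, onto an aligned block of length $g$. Each group has $g/2$ members with next bit $1$, so $\Gamma y_t$ is $g$-balanced.

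Suppose that a group is mapped onto $[jg,(j+1)g)$. Then $\Gamma$ sends $p_e$ to $jg+e$, and $\Theta_g(\Gamma y_t)\Gamma$ sends $q_e$ to $jg+e$. Consequently
\[
\rho_t=\Gamma\T\,\Theta_g(\Gamma y_t)\,\Gamma,
\]
which is available.

\emph{Step 3: moving the keys.} By Lemmas~\ref{lem:factor} and~\ref{lem:matrices}(iii), every $\pi_t$ is available. Applying $\pi_\mu$ separately to each bit position of the keys would take $b$ calls, which is too many. We treat all bit positions together instead.

Keep the notation $g=2^{\mu-t}$. The permutation $\pi_t$ also maps each group, in increasing order, onto an aligned block of length $g$. Stably sorting these blocks by the next bit gives
\[
\pi_{t+1}=\Theta_g(\pi_ty_t)\,\pi_t.
\]
Arrange the key bits as $b$ consecutive columns of length $n$, one for each bit position. Let $z_t$ consist of $b$ copies of $\pi_ty_t$. It is available by Lemma~\ref{lem:arrays}(i), with $\phi(j)=j\bmod n$. The available permutation $\Theta_g(z_t)$ applies $\Theta_g(\pi_ty_t)$ to every column. So the product
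\[
\Theta_2(z_{\mu-1})\cdots\Theta_{n/2}(z_1)\,\Theta_n(z_0)
\]
applies $\pi_\mu$ to every column, and it is available by Lemma~\ref{lem:matrices}(iii). Apply it to the array of key bits, and rearrange the result key by key.
\end{proof}

\subsection{Application: \texorpdfstring{$k$}{k}SUM and Frequency Moments}

The following sharpens Corollaries 1.6 and 3.4 of \cite{MSW}.

\begin{corollary}\label{cor:ksum}
Fix $k\ge2$, and consider lists of at most $n$ integers of $b$ bits. With $O(\log(nb))$ clean bits, deterministic catalytic algorithms can
\begin{enumerate}
\item compute the $k$th frequency moment of a list in time and dirty space $\Ot(nb)$;
\item count the ways to choose one integer from each of $k$ lists with sum zero, in time and dirty space $\Ot(n^{\lceil k/2\rceil}b)$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Lemmas~\ref{lem:names} and~\ref{lem:equal}, the multiplicities $c_i$ of the keys are available. The $k$th moment is $\sum_ic_i^{k-1}$, which Lemma~\ref{lem:arrays} computes.

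For (ii), let $X$ list the sums of all choices from the first $\lceil k/2\rceil$ lists. Let $Y$ list the negated sums of all choices from the other lists. Write these numbers in two's complement with $b+O(1)$ bits, least significant bit first. Then $X$ and $Y$ can be scanned with $O(\log(nb))$ clean bits. The number of solutions is half of the second moment of the concatenated list, after subtracting the second moments of $X$ and of $Y$. Now apply (i).
\end{proof}

\section{The Time-Space Tradeoff}\label{sec:tradeoff}

Proposition~\ref{prop:sort} reads the keys only by scanning them. We can therefore apply it to one range of ranks at a time, once we know the endpoints of the range.

\subsection{Sorting One Range of Ranks}

Throughout this section, we break ties between keys by appending their indices.

\begin{lemma}[after Chan, Munro and Raman \cite{CMR13}]\label{lem:select}
The index of the key of a given rank can be found deterministically in time $\Ot(N)$, with $O(\log N)$ clean bits and no dirty memory.
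\end{lemma}
\begin{proof}
Maintain a set $S$ of keys that are consecutive in sorted order and include the target. Represent it by the indices of its smallest and largest keys, so that a membership test takes two comparisons of keys.

Suppose that $|S|\ge2$. Call a string \emph{popular} if it is a prefix of more than half of the keys in $S$. Prefixes of popular strings are popular, and there is at most one popular string of each length. For a given length, the majority vote algorithm~\cite{BM} finds that string or reports that there is none. It makes $O(n)$ comparisons and stores $O(1)$ indices and counters. Binary search on the length therefore finds the longest popular string $u$ in time $\Ot(N)$.

The keys are distinct, so $u$ is not a whole key. Split $S$ into four consecutive parts: the keys below all extensions of $u$, those extending $u0$, those extending $u1$, and the rest. Each part has at most $|S|/2$ keys. A constant number of scans finds the part containing the target, together with its endpoints. After $O(\log n)$ iterations, one key remains.
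\end{proof}

\begin{lemma}\label{lem:range}
There is an integer $L=\polylog N$ with the following property. For any interval of $m$ ranks, the corresponding segment of the sorted list can be XORed into a given array of $mb$ bits in time $\Ot(N)$. This uses $O(\log N)$ clean bits and at most $mbL$ further dirty bits, which are restored.
\end{lemma}
\begin{proof}
Find the first and last keys of the segment by Lemma~\ref{lem:select}. We can now scan the $m$ keys of the segment in time $\Ot(N)$, by going through the input and skipping every key outside these bounds. Apply Proposition~\ref{prop:sort} to this list. It makes polylog many scans, and it uses $mb\polylog N$ further steps and scratch bits.
\end{proof}

\subsection{Sorting Inside the Output Array}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $m=\lfloor n/(L+1)\rfloor$. If $m=0$, then $n\le L$. In that case, select each key by Lemma~\ref{lem:select} and XOR it into its place.

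Otherwise, divide the ranks into $O(L)$ intervals of length at most $m$, and apply Lemma~\ref{lem:range} to each in turn. At least $(n-m)b\ge mbL$ bits of the output array lie outside the current segment, and we use them as the further dirty memory. Each application restores these bits, so the net effect is to XOR every segment into its place. The total time is $O(L)\cdot\Ot(N)=\Ot(N)$.
\end{proof}

\subsection{Matching Beame's Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Let $m=\min\{n,\lfloor C/(b(L+1))\rfloor\}$. If $m=0$, select and output the keys one by one. This takes time $\Ot(nN)$, which is $\Ot(N^2/C)$ because $C<b(L+1)$.

Otherwise, divide the ranks into $\lceil n/m\rceil=O(1+NL/C)$ intervals of length at most $m$. Reserve $mb$ dirty bits as a buffer $Z$, which leaves at least $mbL$ for Lemma~\ref{lem:range}. For a shorter interval we use the corresponding prefix of $Z$.

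In the first output pass, write out the initial content of $Z$ once for each interval. In the second pass, do the following for each interval: XOR its sorted segment into $Z$, write out $Z$, and XOR the segment into $Z$ again. The initial content of $Z$ cancels on the output tape, and all dirty memory is restored. Each interval costs time $\Ot(N)$, for a total of $\Ot(N+N^2/C)$.

For the lower bound, let $\log n\le b\le\polylog n$ and $\log n\le C\le n$, and take any algorithm with the stated resources and time $T$. Setting its dirty memory to zero gives an ordinary algorithm with space $O(C)$. By \cite[Lemma 5.2]{MSW}, it can be simulated with a single output pass in space $O(C)$ and time $\Ot(T)$. By padding the keys with zeros, it sorts lists of $n$ integers from $[n]$. Beame~\cite{Beame} proved that this task, with read-only input and a single output pass, requires time-space product $\Omega(n^2)$. Hence $T=\widetilde\Omega(n^2/C)$, which matches the upper bound in this range.
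\end{proof}

\appendix
\section{Composing routines}\label{app}

Several of the proofs use the same cancellation. Let $A$ be a linear map, and let $U$ be a scratch array. Then the sequence
\begin{equation}\label{eq:cancel}
Y\gets Y-AU;\qquad U\gets U+y;\qquad Y\gets Y+AU;\qquad U\gets U-y
\end{equation}
adds $Ay$ to $Y$ and restores $U$. This works over $\F_2$, and modulo any power of two.

\begin{proof}[Proof of Lemma~\ref{lem:arrays}]
(i) For a stream, XOR each item into its place during a pass. For a concatenation, call the routines one after another. For $(y_{\phi(i)})_i$, use \eqref{eq:cancel} with $(AU)_i=U_{\phi(i)}$.

(ii) Suppose that we can XOR the bit arrays $y$ and $z$ into any array. Take scratch arrays $U,V$, and execute the following twice:
\[
Y\xe U\wedge V;\qquad U\xe y;\qquad Y\xe U\wedge V;\qquad V\xe z.
\]
This restores $U$ and $V$. Entry by entry, it adds
\[
UV+(U+y)V+(U+y)(V+z)+U(V+z)=yz
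\]
to $Y$. For a negation, XOR in an additional array of ones.

On inputs of polylog length, $f$ has a circuit of binary AND gates and NOT gates of depth $O(\log\log N)$. Evaluate each output gate recursively, for all $i$ at once. The arrays at the input gates are available by (i). There are $4^{O(\log\log N)}=\polylog N$ calls. Each level of the recursion needs two scratch arrays, and $O(\log\log N)$ clean bits for a gate name and a program counter. So the whole evaluation is a routine.

(iii) Work modulo $2^k$, where $k=O(\log N)$ is large enough that none of the desired sums overflows. We first show how to \emph{add} $y$ to an array $Z$. Let $y^{(t)}$ be the array of the bits of value $2^t$ in $y$, and let $U$ be a scratch bit array. For each $t$, execute
\[
Z_i\gets(-1)^{U_i}Z_i-2^tU_i;\quad U\xe y^{(t)};\quad Z_i\gets Z_i+2^tU_i;\quad U\xe y^{(t)};\quad Z_i\gets(-1)^{U_i}Z_i,
\]
where each update of $Z_i$ is made for all $i$. For bits $\tau,\beta$ we have $(-1)^\tau((\tau\oplus\beta)-\tau)=\beta$, so this adds $2^ty^{(t)}$ to $Z$. Running it backwards subtracts instead.

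By \eqref{eq:cancel}, we can now add or subtract $Ay$ whenever we can add or subtract $AU$ for a stored array $U$. For prefix sums, a running total does this. Bucket sums are the composition of two such maps, each taking one pass over $(v_i)$. The first adds entry $i$ to table cell $v_i$, and the second adds table cell $v_i$ to entry $i$.

Finally, suppose that we can add and subtract an array $w$. Take a scratch array with content $\tau$. Then $\tau$ is available, by XORing that array into the argument. So is $\tau+w$, by adding $w$ beforehand and subtracting it afterwards. Their entrywise difference $w$ is available by (ii).

(iv) To learn one entry of an available array, read the corresponding cell of a scratch array before and after a call, and then repeat the call to restore it. Apply this to the prefix sums. The last one is the total, and binary search finds the first nonzero one.
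\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:matrices}]
(i) During a pass, perform $Y_j\xe X_i$ for each listed position $(j,i)$, and similarly for the transpose. For $\diag(y)$, use \eqref{eq:cancel} with the linear map $U\mapsto X\wedge U$.

(ii) Transposes are available by definition. For a sum, call the routines one after another. For $Ay$, use \eqref{eq:cancel}. For a product $AB$, use \eqref{eq:cancel} with $y=BX$, and treat $B\T A\T$ in the same way.

(iii) For a permutation matrix $P$, the sequence
\[
Y\xe PX;\qquad X\xe P\T Y;\qquad Y\xe PX
\]
replaces $(X,Y)$ by $(P\T Y,PX)$. Call this an \emph{exchange along $P$}. It is its own inverse.

Given $P_1,\dots,P_r$, put $W_0=X$ and take scratch arrays $W_1,\dots,W_r$. For $t=1,\dots,r$, exchange $(W_{t-1},W_t)$ along $P_t$. Now $W_r$ holds $P_r\cdots P_1$ applied to the original $X$. XOR it into $Y$, and undo the exchanges in reverse order. This takes $6r$ calls. The transpose is again a product of available permutation matrices, so it is handled in the same way.
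\end{proof}

\end{document}
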